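\documentclass[preprint,aps,prd,amssymb]{revtex4-1}
\usepackage{amsmath}
\def\calH{{\cal H}}
\def\calO{{\cal O}}
\def\calM{{\cal M}}
\def\calR{{\cal R}}
\def\SM{{\rm SM}}
\def\NP{{\rm NP}}
\def\GeV{{\rm GeV}}
\def\TeV{{\rm TeV}}
\def\Br{{\rm Br}}
\def\Re{{\rm Re}}
\def\Tr{{\rm Tr}}
\def\Ds{D^{(*)}}
\def\nn{\nonumber}

\begin{document}
\title{A unitarity bound on the new physics scale in $B\to\Ds\tau\nu$ decays\\ for any set of tree-level mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the mass $M_\NP$ of the lightest new particle that contributes to $B\to\Ds\tau\nu$ at tree level.
It holds for any number of leptoquarks, $W'$ bosons and Higgs doublets, with arbitrary masses, phases and flavor structure.
No range is assumed for the couplings, which are restricted only by perturbative unitarity.
For vector exchange we use wave packets in opposite hemispheres, so that the Coulomb singularity needs no cutoff.
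The current $R(\Ds)$ average gives $M_\NP<17.3~\TeV$ at the $2\sigma$ level,
compared with the $27~\TeV$ found earlier by scanning a chosen range of couplings.
The bound is $13.5~\TeV$ without extra Higgs doublets and $7.9~\TeV$ for vector mediators alone.
We also show that a negative $\tau$ polarization in $B\to D\tau\nu$ requires new vector, tensor and scalar operators together,
and implies $M_\NP<5.1~\TeV$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the standard model (SM) the three charged leptons have the same gauge interactions.
Semileptonic $B$ decays test this property, and hence new physics (NP), through
\begin{equation}
R(\Ds)=\frac{\Br(B\to\Ds\tau\nu)}{\Br(B\to\Ds\ell\nu)}~,\qquad \ell=e,\mu~.
\end{equation}
Further information comes from the $\tau$ polarization and the longitudinal $D^*$ fraction,
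\begin{equation}
P_\tau(D)=\frac{\Gamma_+-\Gamma_-}{\Gamma_++\Gamma_-}~,\qquad
F_L(D^*)=\frac{\Gamma(B\to D_L^*\tau\nu)}{\Gamma(B\to D^*\tau\nu)}~,
\end{equation}
where $\Gamma_\pm$ are the $B\to D\tau\nu$ widths for $\tau$ helicity $\pm1/2$.
We use the SM values of Refs.\ \cite{Lee,Iguro},
\begin{eqnarray}
&&R(D)_\SM=0.290\pm0.003~,\qquad R(D^*)_\SM=0.248\pm0.001~,\nn\\
&&P_\tau(D)_\SM=0.331~,\qquad F_L(D^*)_\SM=0.464~.
\label{SM}
\end{eqnarray}

The measured ratios are larger. The preliminary 2026 world average is \cite{HFLAV}
\begin{equation}
R(D)=0.359\pm0.024~,\qquad R(D^*)=0.280\pm0.011~,
\label{data}
\end{equation}
with correlation $-0.37$. For the $D^*$ polarization we take $F_L(D^*)=0.49\pm0.05$ \cite{Iguro}.

The excess can come from the tree-level exchange of leptoquarks, $W'$ bosons or charged Higgs bosons.
It fixes only ratios of couplings to masses, so an upper bound on the masses needs a limit on the couplings.
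Lee \cite{Lee} wrote the Wilson coefficients as $A_j(v/M_\NP)^\alpha$ and scanned $|A_j|\le100$.
For ordinary particles ($\alpha=2$) the result was $M_\NP\lesssim27~\TeV$, or $M_\NP\lesssim6~\TeV$ if $P_\tau(D)<0$.
As that work points out, these numbers grow with the range chosen for $A_j$.

A physical limit on the couplings comes from perturbative unitarity.
Di Luzio and Nardecchia \cite{DLN} applied it to $R(\Ds)$.
They found that the left-handed contact operator violates unitarity at $9.2~\TeV$ for the central values of that time,
and they also bounded several one-mediator models.
General methods for Yukawa and vector couplings were developed in Refs.\ \cite{Allwicher,Barducci} and applied to specific leptoquark models.
Coupled-channel bounds on all dimension-six operators were obtained recently in Ref.\ \cite{Bresciani}.

Two obstacles stand between these results and a general mass bound.
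First, a bound on contact operators locates the breakdown of the effective theory and not a particle mass,
while a bound on one model does not cover many mediators whose effects add up.
Second, the partial waves of $t$-channel vector exchange diverge at high energy.
Reference \cite{Barducci} handles this by restricting $\sqrt s$ to at most ten times the vector mass.
(For other treatments of long-range forces see Refs.\ \cite{Plestid,Lippstreu}.)

In this paper we deal with both obstacles.
A projection argument reduces any number of mediators of one type to a single field.
A wave-packet form of the unitarity condition gives a finite bound on all vector couplings together.
We then obtain a closed-form limit on every linear combination of the four Wilson coefficients, and from it $M_\NP<17.3~\TeV$.
We also determine which operator combinations allow $P_\tau(D)<0$.
Only this last part uses $F_L(D^*)$ and the constraint $\Br(B_c\to\tau\nu)<0.3$ \cite{Alonso}.

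Section II describes the observables, the mediators and the unitarity constraints.
The bounds are derived and compared with earlier ones in Sec.\ III. We conclude in Sec.\ IV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in Ref.\ \cite{Lee}, NP is taken to affect the observables only through $b\to c\tau\nu_\tau$, with
\begin{equation}
\calH_{\rm eff}=2\sqrt2G_FV_{cb}\left[(1+C_{VL})\calO_{VL}+C_{SL}\calO_{SL}+C_{SR}\calO_{SR}+C_T\calO_T\right]~,
\end{equation}
where
\begin{align}
\calO_{VL}&=(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_L)~,&
\calO_{SL}&=(\bar c_Rb_L)(\bar\tau_R\nu_L)~,\nn\\
\calO_T&=(\bar c_R\sigma^{\mu\nu}b_L)(\bar\tau_R\sigma_{\mu\nu}\nu_L)~,&
\calO_{SR}&=(\bar c_Lb_R)(\bar\tau_R\nu_L)~.
\end{align}
All four coefficients may be complex.
Write $V=1+C_{VL}$, $C_{S,P}=C_{SL}\pm C_{SR}$ and $r_{\Ds}=R(\Ds)/R(\Ds)_\SM$.
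At $\mu_b=4.18~\GeV$ the observables are \cite{Iguro}
\begin{eqnarray}
r_D&=&|V|^2+1.01|C_S|^2+0.84|C_T|^2+\Re\left[V(1.49C_S+1.08C_T)^*\right],\label{rD}\\
r_{D^*}&=&|V|^2+0.04|C_P|^2+16.0|C_T|^2-\Re\left[V(0.11C_P+5.17C_T)^*\right],\label{rDs}\\
\frac{r_DP_\tau(D)}{0.331}&=&|V|^2+3.04|C_S|^2+0.17|C_T|^2+\Re\left[V(4.50C_S-1.09C_T)^*\right],\label{PD}\\
\frac{r_{D^*}F_L(D^*)}{0.464}&=&|V|^2+0.08|C_P|^2+6.90|C_T|^2-\Re\left[V(0.25C_P+4.30C_T)^*\right],\label{FL}
\end{eqnarray}
and $\Br(B_c\to\tau\nu)=0.022\,|V-4.35C_P|^2$.

Let $M_\NP$ be the mass of the lightest mediator.
We match all mediators at $\mu=M_\NP$ and define dimensionless coefficients $g_j$ by
\begin{equation}
C_j(\mu_b)=\eta_j\,g_j\,u~,\qquad
u=\frac{1}{2\sqrt2G_F|V_{cb}|M_\NP^2}=\frac{1}{1.3526}\left(\frac{\TeV}{M_\NP}\right)^2~,
\label{gdef}
\end{equation}
with $|V_{cb}|\equiv\epsilon=0.041$.
For $\alpha=2$ and $v=246~\GeV$ one has $g_j=2\epsilon A_j$.
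We keep the same leading-order QCD running as Ref.\ \cite{Lee}, namely $\eta_{VL}=1$, $\eta_{SL}=\eta_{SR}=\eta$ and $\eta_T=\eta^{-1/3}$, where
\begin{equation}
\eta=\left[\frac{\alpha_s(\mu_b)}{\alpha_s(m_t)}\right]^{12/23}\left[\frac{\alpha_s(m_t)}{\alpha_s(M_\NP)}\right]^{4/7}~.
\end{equation}
With $\alpha_s(\mu_b)=0.225$, $\alpha_s(m_t)=0.108$ and one-loop running above $m_t=173~\GeV$,
\begin{equation}
1.76\le\eta\le1.90~,\qquad \eta_T\le0.83\qquad{\rm for}\quad 4~\TeV\le M_\NP\le20~\TeV~.
\label{eta}
\end{equation}

Eight types of bosons generate these four-fermion operators at tree level through dimension-four couplings \cite{deBlas}.
They are listed in Table \ref{T1} with the standard matching conditions \cite{deBlas,Sakaki},
in which corrections of relative order $v^2/M_\NP^2$ are neglected.
We allow any finite number of copies of each type, with arbitrary masses and arbitrary baryon-number-conserving couplings to all SM fermion flavors.
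Other fields may be present, such as the $Z'$ bosons, heavy gluons and vector-like fermions of a gauge completion.
We require only that $S_1$, $S_3$, $R_2$ and $H'$ do not couple a SM fermion to a new fermion.

\begin{table}
\begin{tabular}{|l|l|c|l|}\hline
~Field & ~Couplings to fermion pairs & $m$ & ~Contribution of one field of mass $M_\NP$\\\hline
~$S_1\,(\bar3,1,\frac13)$ & ~$y\,(QL)$, $y_R\,(c_R\tau_R)$ & 6, 3 &
~$|g_{VL}|=\frac12|y_by_c|$, $|g_{SL}|=\frac12|y_by_R|$, $g_T=-\frac14g_{SL}$~\\
~$S_3\,(\bar3,3,\frac13)$ & ~$y'\,(QL)$ & 18 & ~$|g_{VL}|=\frac12|y'_by'_c|$\\
~$R_2\,(3,2,\frac76)$ & ~$w_L\,(\bar c_RL)$, $w_R\,(\bar Q_b\tau_R)$ & 6, 6 &
~$|g_{SL}|=\frac12|w_Lw_R|$, $g_T=\frac14g_{SL}$\\
~$H'\,(1,2,\frac12)$ & ~$y_e\,(\bar L\tau_R)$, $y_u\,(\bar c_RQ_b)$, $y_d\,(\bar Q_cb_R)$~ & ~2, 6, 6~ &
~$|g_{SL}|=|y_ey_u|$, $|g_{SR}|=|y_ey_d|$\\\hline
~$U_1\,(3,1,\frac23)$ & ~$x\,(\bar QL)$, $x_R\,(\bar b_R\tau_R)$ & 6, 3 &
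~$|g_{VL}|=|x_cx_b|$, $|g_{SR}|=2|x_cx_R|$\\
~$U_3\,(3,3,\frac23)$ & ~$x'\,(\bar QL)$ & 18 & ~$|g_{VL}|=|x'_cx'_b|$\\
~$V_2\,(\bar3,2,\frac56)$ & ~$z_L\,(b_RL)$, $z_R\,(Q_c\tau_R)$ & 6, 6 & ~$|g_{SR}|=2|z_Lz_R|$\\
~$W'\,(1,3,0)$~ & ~$x_\ell\,(\bar LL)$, $x^q\,(\bar QQ)$ & 6, 18 & ~$|g_{VL}|=2|x_\ell x^q_{cb}|$\\\hline
\end{tabular}
\caption{Scalar (top) and vector (bottom) mediators.
Gauge indices are contracted with $\delta$, $i\sigma^2$ and $\sigma^A$, without further factors.
The number $m$ is the sum of the squared moduli of these contraction coefficients over all components.
In each product the first coupling belongs to the vertex that contains $\nu_\tau$.}
\label{T1}
\end{table}

In the table $L$ is the $\tau$ doublet, and $Q_b$ and $Q_c$ are the quark doublets that contain $b_L$ and $c_L$.
These are unit vectors in flavor space with overlap of modulus $\epsilon$.
For a flavor vector $y$ we denote its inner products with them by $y_b$ and $y_c$,
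and the length of its projection on the plane they span by $\|y\|$.

We call a model perturbative if its Born amplitudes for $s\to\infty$ satisfy two conditions.
\begin{itemize}
\item[(P1)] With the vector couplings switched off, the partial-wave matrices
$a^J=\frac1{32\pi}\int d\cos\theta\,d^J(\theta)\calM$ have norm at most $1/2$.
\item[(P2)] The transition probability between two fermion--antifermion wave packets is at most one
when the directions of the negative-helicity particle lie in opposite open hemispheres.
\end{itemize}
Condition (P1) is the usual one for Yukawa couplings \cite{Allwicher}.
Since $S=1+2ia$, condition (P2) is a consequence of the usual requirement $\|a^J\|\le1/2$.
Unlike that requirement, it stays finite for vector exchange.
We now turn (P1) and (P2) into inequalities for the couplings.

{\it Reduction to one field of each type.}
Fix a type, with copies $X=1,\dots,N$ of masses $M_X\ge M_\NP$, and regard each coupling as a vector with index $X$.
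Every contribution of this type to $g_j$ is a constant times $\langle Kp,q\rangle$ or its conjugate,
where $K={\rm diag}(M_\NP^2/M_X^2)$.
Here $p$ is the coupling at the neutrino vertex and $q$ is the other coupling.
The vector $p$ is the same for all $j$, as Table \ref{T1} shows.
If $p\ne0$, put $n=Kp/|Kp|$.
Since $K\ge K^2$, we have $\langle n,p\rangle\ge|Kp|$, and therefore
\begin{equation}
|\langle Kp,q\rangle|=|Kp|\,|\langle n,q\rangle|\le|\langle n,p\rangle|\,|\langle n,q\rangle|~.
\label{proj}
\end{equation}
The right side is the contribution of a single field of mass $M_\NP$, namely the combination of copies along $n$.
The relations $g_T=\mp g_{SL}/4$ hold copy by copy, so they also hold for the sums.
For $W'$ the coupling $x_\ell$ is real, so $n$ is real, as it must be for a real field.

The masses drop out of (P1) and (P2), so we may use a basis of copies that contains $n$.
From now on the couplings of Table \ref{T1} refer to these eight combinations.
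The other copies are still in the theory, and we shall see that they cannot weaken the inequalities below.

{\it Scalar couplings.}
The Born amplitudes needed here are given in Ref.\ \cite{Allwicher}.
Write all fermions as left-handed Weyl fields $\psi$.
The process $\psi\psi\to\psi\psi$ involves only $s$-channel scalar exchange.
Its $J=0$ block is $-1/16\pi$ times a sum of positive semidefinite matrices, one for each scalar,
so (P1) applies to each term separately.
Normalizing the color-singlet quark states, we obtain for $H'$
\begin{equation}
|y_e|^2+3|y_d|^2\le8\pi~,\qquad 3|y_u|^2\le8\pi~.
\label{Hbound}
\end{equation}

For a scalar leptoquark $X$ we use $\psi\bar\psi\to XX^\dagger$.
A given $\psi$ couples either to $X$ or to $X^\dagger$ but not to both, so there is no crossed diagram to cancel against.
Each exchanged fermion contributes its squared coupling times $\cot(\theta/2)$, up to a common sign and $\theta\to\pi-\theta$.
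The $J=1$ projection is $\int d\cos\theta\,\cot(\theta/2)\sin\theta/\sqrt2=\sqrt2$.
Take the normalized singlet pairs formed from $n_\psi$ fermion components and from the $n_X$ components of $X$.
A coupling $\lambda$ then gives
\begin{equation}
32\pi\,|a^1|\ge\frac{\sqrt2\,m\,|\lambda|^2}{\sqrt{n_\psi n_X}}~.
\label{J1}
\end{equation}
This is an inequality because exchanged fermions of other flavors add terms of the same sign.
Other copies of $X$ do not enter.

We use four initial states, built from $L$, the $Q_b$--$Q_c$ plane, $\tau_R$ and $c_R$, with $n_\psi=2,12,1,3$.
For the final states $S_1S_1^\dagger$ and $S_3S_3^\dagger$ ($n_X=3,9$), condition (P1) gives
\begin{equation}
\left\|\begin{pmatrix}
\sqrt{12}\,\|y\|^2&\sqrt2\,\|y\|^2&\sqrt6\,|y_R|^2&\sqrt2\,|y_R|^2\\
6\,\|y'\|^2&\sqrt6\,\|y'\|^2&0&0
\end{pmatrix}\right\|\le16\pi~.
\label{Sbound}
\end{equation}
Both fields couple to $QL$ with the same orientation, so all signs can be absorbed in the initial states.
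We have also used that lowering the entries of a nonnegative matrix cannot raise its norm.
The final state $R_2R_2^\dagger$ ($n_X=6$) has entries
$(\sqrt6|w_L|^2,|w_R|^2,\sqrt{12}|w_R|^2,2|w_L|^2)$, so
\begin{equation}
10|w_L|^4+13|w_R|^4\le(16\pi)^2~.
\label{Rbound}
\end{equation}

{\it Vector couplings.}
Decompose all vectors into real fields, with interactions $A^a_\mu\psi^\dagger\bar\sigma^\mu T^a\psi$ and Hermitian $T^a$.
The internal state of a $\psi\bar\psi$ pair is a matrix $\rho$.
We take $\rho\ge0$ and $\Tr\rho^2=1$, and use the same $\rho$ for the initial and final pair.
For $s\to\infty$ the amplitude is, up to a helicity phase that tends to one at small angles,
\begin{equation}
\calM=2\,\Phi\cot^2\frac\theta2+(\mbox{terms bounded in $\theta$})~,\qquad
\Phi=\sum_a\Tr(\rho T^a\rho T^a)~.
\end{equation}
The bounded terms come from $s$-channel vector exchange and from scalar exchange.
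We claim that (P2) implies
\begin{equation}
\Phi\le4~.
\label{Phi}
\end{equation}

To prove this, note that the transition amplitude between orthogonal normalized angular wave functions $\chi_\pm$ is
\begin{equation}
{\cal A}=\frac1{32\pi^2}\int d\Omega'\,d\Omega\;\chi_-^*(\Omega')\,\calM\,\chi_+(\Omega)~.
\end{equation}
Let $(\theta_1,\theta_2)$ be latitude and longitude, and choose
\begin{equation}
\chi_\pm\propto f(\pm\theta_1/\delta)\quad{\rm for}\quad0<\theta_2<\kappa\delta~,\qquad
f(t)=\frac1{\sqrt{\Lambda t}}\quad{\rm for}\quad1<t<e^\Lambda~,
\end{equation}
with both functions zero elsewhere. Note that $\int f^2dt=1$.
The two supports are a finite angle apart, so the limit $s\to\infty$ is uniform on them.
Now take three further limits in turn.
For $\delta\to0$ the bounded terms vanish as $\delta^2$, while the kernel $8\Phi/\theta^2$ gives a scale-invariant integral.
For $\kappa\to\infty$ the longitude integration becomes $\int d\zeta/[(t+t')^2+\zeta^2]=\pi/(t+t')$.
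We are left with
\begin{equation}
{\cal A}\to\frac{\Phi}{4\pi}\int dt\,dt'\,\frac{f(t)f(t')}{t+t'}
=\frac{\Phi}{4\pi}\int_{-\Lambda}^{\Lambda}d\omega\,\frac{1-|\omega|/\Lambda}{2\cosh(\omega/2)}~,
\end{equation}
where $\omega=\ln(t/t')$.
For $\Lambda\to\infty$ the last integral tends to $\pi$, the sharp constant in Hilbert's inequality \cite{HLP}.
Thus ${\cal A}\to\Phi/4$, and $|{\cal A}|\le1$ gives Eq.\ (\ref{Phi}).

For one coupling $g$ with group factor ${\cal F}$, Eq.\ (\ref{Phi}) reads $g\le2/\sqrt{\cal F}$.
The $J=1$ bound of Ref.\ \cite{Barducci} in the same channel, with its energy cutoff, is $g\lesssim1.98/\sqrt{\cal F}$.
Our condition is therefore no more restrictive than the one already in use.

Each term of $\Phi$ equals $\Tr[(\rho^{1/2}T^a\rho^{1/2})^2]\ge0$.
Additional vectors can only increase $\Phi$, and we may drop them.
Let $\Pi$ denote the projectors on $L$, the $Q_b$--$Q_c$ plane, $\tau_R$ and $b_R$, and choose
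\begin{equation}
\rho=\sqrt{\frac\xi2}\left(\frac{\Pi_L}{\sqrt2}+\frac{\Pi_Q}{\sqrt{12}}\right)
+\sqrt{\frac{1-\xi}2}\left(\Pi_{\tau_R}+\frac{\Pi_{b_R}}{\sqrt3}\right)~,\qquad0<\xi<1~.
\end{equation}
A complex vector with coupling $\lambda$ between multiplets on which $\rho$ equals $\rho_1$ and $\rho_2$
contributes $2m\rho_1\rho_2|\lambda|^2$.
The $W'$ contributes $\frac32\xi x_\ell^2+\frac34\xi\,\Tr(x^q)^2$, with $x^q$ restricted to the flavor plane.
For a suitable phase $\varphi$, $|x^q_{cb}|$ is the trace of $x^q$ times $(e^{i\varphi}|Q_b\rangle\langle Q_c|+{\rm h.c.})/2$.
The Cauchy--Schwarz inequality then gives $|x^q_{cb}|^2\le\frac12(1+\epsilon^2)\Tr(x^q)^2$.
Hence
\begin{eqnarray}
&&\sqrt{\tfrac32}\,\xi\left(\|x\|^2+3\|x'\|^2\right)+\sqrt3\,(1-\xi)|x_R|^2
+\sqrt{\xi(1-\xi)}\left(\sqrt6\,|z_L|^2+\sqrt3\,|z_R|^2\right)\nn\\
&&\qquad+\frac32\,\xi\left(x_\ell^2+\frac{|x^q_{cb}|^2}{1+\epsilon^2}\right)\le4~.
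\label{Vbound}
\end{eqnarray}
All four vector types share this one constraint.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results and discussions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We add the SM errors in Eq.\ (\ref{SM}) in quadrature to those in Eq.\ (\ref{data}).
This gives $r_D=1.2379\pm0.0837$ and $r_{D^*}=1.1290\pm0.0446$, with covariance $-0.001358$.
By the $2\sigma$ region we mean the ellipse $\chi^2\le4$,
on which every linear combination is within two standard deviations of its central value.
The mass bound needs only one combination,
\begin{equation}
\Delta\equiv\tfrac14r_D+\tfrac34r_{D^*}-1=0.1563\pm0.0324~,\qquad{\rm so}\qquad\Delta\ge0.0915~.
\label{Delta}
\end{equation}

{\it Bound on the Wilson coefficients.}
Let $k_j$ be any four complex numbers. Put $k_\pm=|k_{SL}\pm k_T/4|$ and
\begin{equation}
h(p,q;A,B)=\frac12\left[\frac{\epsilon p}{A}+\sqrt{\frac{p^2}{A^2}+\frac{q^2}{AB}}\right]~.
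\end{equation}
Every perturbative model of Sec.\ II satisfies
\begin{equation}
\Big|\sum_jk_jg_j\Big|\le G_S+G_R+G_H+G_V
\label{master}
\end{equation}
for all $0<\beta<\pi/2$ and $0<\xi<1$, where
\begin{eqnarray}
G_S&=&16\pi\left[h\!\left(\frac{|k_{VL}|}2,\frac{k_-}2;\sqrt{14}\cos\beta,\sqrt8\sin\beta\right)^2
+\frac{(1+\epsilon)^2|k_{VL}|^2}{672\cos^2\beta}\right]^{1/2},\nn\\
G_R&=&\frac{8\pi}{520^{1/4}}\,k_+~,\nn\\
G_H&=&\frac{8\pi}{\sqrt3}\,\max_\phi\,\cos\phi\,\big(|k_{SL}|+|k_{SR}|\sin\phi\big)~,\nn\\
G_V&=&4\max\left\{h\!\left(|k_{VL}|,2|k_{SR}|;\sqrt{\tfrac32}\,\xi,\sqrt3(1-\xi)\right),\;
\frac{2\sqrt{1+\epsilon^2}}{3\xi}|k_{VL}|\right\}~.
\end{eqnarray}
The four terms bound the contributions of $S_{1,3}$, $R_2$, $H'$ and the vectors.
A term is omitted if its fields are absent.

The proof uses the following inequality, valid for $p,q\ge0$ and $A,B>0$:
\begin{equation}
|y_b|\big(p|y_c|+q|y_R|\big)\le h(p,q;A,B)\left(A\|y\|^2+B|y_R|^2\right)~.
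\label{hineq}
\end{equation}
To see it, write $\|y\|^2=|y_b|^2+|y_\perp|^2$, so that $|y_c|\le\epsilon|y_b|+\sqrt{1-\epsilon^2}|y_\perp|$.
The left side is then at most a quadratic form in $(\sqrt A|y_b|,\sqrt A|y_\perp|,\sqrt B|y_R|)$ whose largest eigenvalue is $h$.

For $G_S$, apply the matrix in Eq.\ (\ref{Sbound}) to the unit vector
$(\sqrt{6/7}\cos\beta,\sqrt{1/7}\cos\beta,\frac{\sqrt3}2\sin\beta,\frac12\sin\beta)$.
This gives $N_1^2+N_3^2\le(16\pi)^2$, with
\begin{equation}
N_1=\sqrt{14}\cos\beta\,\|y\|^2+\sqrt8\sin\beta\,|y_R|^2~,\qquad N_3=\sqrt{42}\cos\beta\,\|y'\|^2~.
\end{equation}
By Table \ref{T1} and Eq.\ (\ref{proj}), all $S_1$ fields together contribute at most $\frac12|y_b|(|k_{VL}y_c|+k_-|y_R|)$,
and all $S_3$ fields at most $\frac12|k_{VL}y'_by'_c|$.
Equation (\ref{hineq}) bounds these by multiples of $N_1$ and $N_3$, and the Cauchy--Schwarz inequality gives $G_S$.

The $R_2$ fields contribute at most $\frac12k_+|w_Lw_R|$.
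Equation (\ref{Rbound}) implies $\sqrt{520}\,|w_Lw_R|^2\le(16\pi)^2$, which gives $G_R$.
Setting $|y_e|=\sqrt{8\pi}\cos\phi$ in Eq.\ (\ref{Hbound}) gives $G_H$.

For the vectors, divide the contribution of each type by its own terms on the left of Eq.\ (\ref{Vbound}).
The total contribution is at most four times the largest of these ratios.
For $U_1$ the ratio is bounded by the first entry in $G_V$, by Eq.\ (\ref{hineq}) with $b$ and $c$ interchanged.
For $U_3$ it is at most a third of that entry.
For $V_2$ it is at most $|k_{SR}|/[18^{1/4}\sqrt{\xi(1-\xi)}]$, which is also below that entry.
For $W'$ the arithmetic--geometric mean inequality gives the second entry.
This proves Eq.\ (\ref{master}).

{\it Bound on the NP scale.}
Let $Z=0.29C_{SL}+0.455C_{SR}-3.6075C_T$ and $Y=2C_{VL}+Z$.
Equations (\ref{rD}) and (\ref{rDs}) give
\begin{eqnarray}
\Delta&=&\Re\,Y+\tfrac14|Y|^2-\tfrac14|Z|^2+0.2525|C_S|^2+0.03|C_P|^2+12.21|C_T|^2\nn\\
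&\le&|Y|+\tfrac14|Y|^2+0.2825\,(|C_{SL}|+|C_{SR}|)^2+12.21|C_T|^2~.
\label{Dineq}
\end{eqnarray}
Here $Y=u\sum_jk_jg_j$, with $(k_{VL},k_{SL},k_{SR},k_T)=(2,\,0.29\eta,\,0.455\eta,\,-3.6075\eta^{-1/3})$.
In the range (\ref{eta}),
\begin{equation}
k_{SL}\le0.551~,\qquad k_{SR}\le0.865~,\qquad k_-\le1.28~,\qquad k_+\le0.24~.
\label{kvals}
\end{equation}
Inserting these values in Eq.\ (\ref{master}) gives the first row of Table \ref{T2}.
The other rows follow by taking $|k_j|=1$ or $0$, with suitable phases.

\begin{table}
\begin{tabular}{|c|cc|cccc|c|}\hline
~Quantity~ & ~$\cos^2\beta$~ & ~$\xi$~ & ~$G_S$~ & ~$G_R$~ & ~$G_H$~ & ~$G_V$~ & ~Upper bound~\\\hline
$|Y|/u$ & $4/5$ & $3/4$ & ~12.03~ & ~1.27~ & ~12.45~ & ~7.19~ & $B_Y=32.94$\\
~$|g_{SL}|+|g_{SR}|$~ & $1/2$ & $1/2$ & 5.47 & 5.27 & 18.85 & 5.50 & $B_S=35.09$\\
$|g_T|$ & $1/2$ & -- & 1.37 & 1.32 & 0 & 0 & $B_T=2.69$\\
$|g_{VL}|$ & $\to1$ & $\to1$ & 4.04 & 0 & 0 & 2.67 & $B_V=6.71$\\\hline
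\end{tabular}
\caption{Four cases of Eq.\ (\ref{master}), rounded upward.
The maximum in $G_H$ is at $\sin\phi=0.566$ in the first row and $\sin\phi=1/2$ in the second.}
\label{T2}
\end{table}

Equation (\ref{Dineq}) now becomes
\begin{equation}
\Delta\le B_Yu+B_2u^2~,\qquad B_2=\tfrac14B_Y^2+1.02B_S^2+8.42B_T^2\le1589~.
\label{final}
\end{equation}
At $M_\NP=17.3~\TeV$ we have $u=2.470\times10^{-3}$.
The right side is then $0.0814+0.0097=0.0911$, which is below the value required by Eq.\ (\ref{Delta}), and it falls as $M_\NP$ grows.
Above $20~\TeV$ the constants (\ref{kvals}) must be enlarged, but $d\ln\eta/d\ln M_\NP=2\alpha_s/\pi<0.05$,
so this cannot compensate the factor $1/M_\NP^2$.
We conclude that
\begin{equation}
M_\NP<17.3~\TeV
\label{main}
\end{equation}
at the $2\sigma$ level.
Omitting columns of Table \ref{T2} gives the stronger bounds in Table \ref{T3}.

\begin{table}
\begin{tabular}{|l|cccc|c|}\hline
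~Mediators present & $B_Y$ & $B_S$ & $B_T$ & $B_2$ & ~Bound on $M_\NP$~\\\hline
~All eight types & ~32.94~ & ~35.09~ & ~2.69~ & ~1589~ & $17.3~\TeV$\\
~All leptoquarks and $W'$~ & 20.49 & 16.24 & 2.69 & 435 & $13.5~\TeV$\\
~$S_1$, $S_3$, $R_2$ & 13.30 & 10.74 & 2.69 & 223 & $10.9~\TeV$\\
~$U_1$, $U_3$, $V_2$, $W'$ & 7.19 & 5.50 & 0 & 44 & $7.9~\TeV$\\\hline
\end{tabular}
\caption{Upper bounds on the lightest mediator mass at the $2\sigma$ level, for any number of copies of each type.}
\label{T3}
\end{table}

{\it Comparison with earlier bounds.}
The $27~\TeV$ of Ref.\ \cite{Lee} came from older data and a many-parameter fit,
so part of its difference from Eq.\ (\ref{main}) is statistical.
With our data and Eq.\ (\ref{Dineq}), the range $|A_j|\le100$, or $|g_j|\le8.2$, gives $B_Y\simeq52$ and about $21~\TeV$.
Equation (\ref{main}) is lower than this and does not assume the range.

The single-flavor contact-operator bounds of Ref.\ \cite{Bresciani}, read at $s=M_\NP^2$, are
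$|g_{VL}|\le4\pi$, $|g_{SL}|,|g_{SR}|\le8\pi/\sqrt3$ and $|g_T|\le(2+\sqrt2)\pi/3$.
Used in the same way they give $B_Y\simeq56$ and about $22~\TeV$.
Our limits on $Y$, $g_{VL}$ and $g_T$ are stronger, although our limit on $|g_{SL}|+|g_{SR}|$ is weaker.

The $9.2~\TeV$ of Ref.\ \cite{DLN} refers to the left-handed operator with coefficient $2/(3.4~\TeV)^2$.
For that input the last row of Table \ref{T2} gives $M_\NP\le3.4\sqrt{6.71/2}~\TeV<6.3~\TeV$.
This bounds a particle mass, and it holds whichever mediators and other operators are present.

The numbers depend on the inputs as follows.
The larger SM values $R(D)_\SM=0.296\pm0.004$ and $R(D^*)_\SM=0.254\pm0.005$ \cite{HFLAV} give $\Delta\ge0.058$,
and Eq.\ (\ref{final}) then gives about $21~\TeV$. The two comparison values above rise in about the same proportion.
Relaxing both amplitude limits by a common factor raises the masses by its square root, up to running.
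The constant in Eq.\ (\ref{Phi}) is approached only for wave packets that span a wide range of angles.
If it is relaxed from $4$ to $4\pi$, Eq.\ (\ref{main}) again becomes about $21~\TeV$.

{\it The sign of $P_\tau(D)$.}
Let $\calR$ be the set of complex Wilson coefficients that lie in the $2\sigma$ ellipse and satisfy
$F_L(D^*)\ge0.39$ and $\Br(B_c\to\tau\nu)<0.3$.
On the ellipse,
\begin{equation}
r_D\ge1.070~,\qquad1.039\le r_{D^*}\le1.219~,\qquad r_{D^*}\le1.10\,r_D~.
\label{ell}
\end{equation}
The last relation follows from $1.10\,r_D-r_{D^*}=0.2327\pm0.1160$.
We show that a set of operators allows $P_\tau(D)<0$ in $\calR$ if and only if it contains
$\calO_{VL}$, $\calO_T$ and at least one scalar operator.

Scalar operators do not contribute to $\Gamma_-$ \cite{Tanaka}.
Accordingly they cancel between Eqs.\ (\ref{rD}) and (\ref{PD}), to the accuracy of the rounded coefficients, and
\begin{equation}
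r_D\,[1-P_\tau(D)]=0.669|V|^2+1.441\,\Re(VC_T^*)+0.784|C_T|^2~.
\label{Gm}
\end{equation}

First let $C_T=0$. Minimizing Eq.\ (\ref{rDs}) over $C_P$ gives $r_{D^*}\ge0.924|V|^2$, so
\begin{equation}
P_\tau(D)\ge1-\frac{0.669}{0.924}\,\frac{r_{D^*}}{r_D}>0.20~.
\end{equation}

Next let $C_{SL}=C_{SR}=0$.
By Eq.\ (\ref{PD}), a negative $P_\tau(D)$ needs $|C_T|>|V|$.
Then $r_{D^*}\ge10.83|C_T|^2$ and $r_D\le2.92|C_T|^2$, contrary to Eq.\ (\ref{ell}).

Finally let $C_{VL}=0$ and suppose $P_\tau(D)<0$.
Equations (\ref{ell}) and (\ref{Gm}) give $1.441\,\Re\,C_T+0.784|C_T|^2>0.401$.
On the disk allowed by $B_c\to\tau\nu$, the quantity $0.08|C_P|^2-0.25\,\Re\,C_P$ is largest at $C_P=-0.619$, and is below $0.186$.
The left side of Eq.\ (\ref{FL}) is at least $0.873$, so $6.90|C_T|^2-4.30\,\Re\,C_T>-0.313$.
Eliminating $\Re\,C_T$ between the two inequalities gives $|C_T|>0.309$.
Equations (\ref{rDs}) and (\ref{FL}), minimized over $C_P$ and the phase of $C_T$, then give
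\begin{equation}
r_{D^*}[1-F_L(D^*)]\ge0.532+12.798|C_T|^2-3.175|C_T|>0.77~.
\end{equation}
In $\calR$ the left side is at most $1.219\times0.61<0.75$, a contradiction.

For the converse take $C_{VL}=0.28$, $C_T=0.10$, and one scalar coefficient equal to $-0.36$.
Then $r_D=1.229$ and $P_\tau(D)=-0.05$.
The values of $(r_{D^*},F_L(D^*),\Br(B_c\to\tau\nu))$ are $(1.193,0.50,0.18)$ if the scalar is $C_{SL}$,
and $(1.091,0.45,0.002)$ if it is $C_{SR}$.
These points have $\chi^2=2.2$ and $0.9$, so both lie in $\calR$.
This completes the classification.
In particular, the marginal solutions with $C_T=0$ seen in the scan of Ref.\ \cite{Lee} do not occur in $\calR$.

A negative $P_\tau(D)$ also lowers the NP scale.
The right side of Eq.\ (\ref{Gm}) is at most $0.669(|V|+1.083|C_T|)^2$, and it must exceed $1.070$.
Hence $|C_{VL}|+1.083|C_T|>0.264$.
For $M_\NP\ge4~\TeV$, Table \ref{T2} limits the same sum to $(B_V+1.083\times0.83\,B_T)\,u<9.13\,u$.
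Therefore
\begin{equation}
P_\tau(D)<0\quad\Longrightarrow\quad M_\NP<5.1~\TeV~.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have bounded the scale of tree-level NP in $B\to\Ds\tau\nu$ without choosing a model or a range of couplings.
Equation (\ref{master}) limits every linear combination of the four Wilson coefficients, for any number of mediators.
With the current data at the $2\sigma$ level, the lightest mediator must lie below $17.3~\TeV$.
The limit is $13.5~\TeV$ without extra Higgs doublets and $7.9~\TeV$ if only vectors contribute.
Equation (\ref{final}) can be applied directly to future averages.

A measurement of $P_\tau(D)<0$ would show that new vector, tensor and scalar interactions are all present,
and would put a mediator below $5.1~\TeV$.
Without a tensor operator the data require $P_\tau(D)>0.20$.

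Like all bounds from Born-level unitarity, the mass bounds apply to perturbative theories.
They do not cover strongly coupled sectors or unparticles.
We have neglected electroweak running and the errors of the NP coefficients in Eqs.\ (\ref{rD})--(\ref{FL}),
and we do not claim that the constants are optimal.
Further scattering channels, meson mixing and $B\to K^{(*)}\nu\bar\nu$ were not used, and including them can only lower the bounds.

\end{document}
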